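\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathscr{M}^T(\mathcal{X})}
\newcommand{\umdim}{\overline{\mathrm{mdim}}_{\mathrm{M}}}
\newcommand{\lmdim}{\underline{\mathrm{mdim}}_{\mathrm{M}}}

\begin{document}

\title[Variational principle for metric mean dimension]{A short proof of the variational principle for metric mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The aim of this note is to give a short, self-contained proof of the variational principles of Lindenstrauss and Tsukamoto, which express metric mean dimension through rate distortion functions. On the information theory side, we bound mutual information from below by the integral of a single function on the phase space. On the dynamical side, we estimate this integral by counting separated orbits. The resulting inequality yields the $L^1$, $L^p$ and $L^\infty$ principles at once.
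\end{abstract}

\maketitle

\section{Introduction} \label{section: introduction}

\subsection{Main results}

Topological measures of complexity can often be recovered from invariant measures. Let $(\X,T)$ be a dynamical system, by which we mean a continuous self-map $T$ of a compact metric space $(\X,d)$, and write $\M$ for the set of its invariant Borel probability measures. The model result is the variational principle for entropy (Goodwyn \cite{Goodwyn}, Dinaburg \cite{Dinaburg}, Goodman \cite{Goodman}):
\[ h_{\mathrm{top}}(T)=\sup_{\mu\in\M}h_\mu(T). \]
Systems of infinite entropy are measured instead by Gromov's mean dimension \cite{Gromov} and by its metric counterpart, due to Lindenstrauss and Weiss \cite{LW}. Lindenstrauss and Tsukamoto \cite{LT} discovered that the latter also obeys a variational principle, with Shannon's rate distortion function in the role of $h_\mu(T)$. We give a new proof of their theorems.

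We begin with rate distortion functions. Let $\mu\in\M$. A \textbf{$\mu$-pair of length $m$} is a pair of random variables $X\in\X$ and $Y=(Y_0,\dots,Y_{m-1})\in\X^m$, on a common probability space, such that $X$ has law $\mu$. Its \textbf{rate} is $I(X;Y)/m$, where $I$ denotes mutual information (see Section \ref{section: mutual information}). The \textbf{rate distortion function} $R_\mu(\varepsilon)$ is the infimum of the rates of the $\mu$-pairs, of all lengths, that satisfy
\begin{equation} \label{eq: distortion}
  \E\left(\frac1m\sum_{k=0}^{m-1}d(T^kX,Y_k)\right)<\varepsilon.
\end{equation}

We turn to metric mean dimension. Write $\#(\X,d,\varepsilon)$ for the least number of open sets of diameter less than $\varepsilon$ that cover $\X$, and put $d_n(x,x')=\max_{0\le k<n}d(T^kx,T^kx')$. By subadditivity the limit
\[ S(\varepsilon)=\lim_{n\to\infty}\frac{\log\#(\X,d_n,\varepsilon)}{n} \]
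exists. (Logarithms are natural.) The upper and lower \textbf{metric mean dimensions} are
\[ \umdim(\X,T,d)=\limsup_{\varepsilon\to0}\frac{S(\varepsilon)}{|\log\varepsilon|},\qquad
   \lmdim(\X,T,d)=\liminf_{\varepsilon\to0}\frac{S(\varepsilon)}{|\log\varepsilon|}. \]
The value $\infty$ is allowed. The first theorem requires a hypothesis on the metric.

\begin{condition}[Tame growth of covering numbers] \label{condition: tame}
For each $\delta>0$, the quantity $\varepsilon^\delta\log\#(\X,d,\varepsilon)$ tends to $0$ as $\varepsilon\to0$.
\end{condition}

\begin{theorem}[Lindenstrauss--Tsukamoto] \label{thm: main}
If $(\X,d)$ satisfies Condition \ref{condition: tame}, then
\begin{equation} \label{eq: variational principle}
\begin{split}
  \umdim(\X,T,d)&=\limsup_{\varepsilon\to0}\frac{\sup_{\mu\in\M}R_\mu(\varepsilon)}{|\log\varepsilon|},\\
  \lmdim(\X,T,d)&=\liminf_{\varepsilon\to0}\frac{\sup_{\mu\in\M}R_\mu(\varepsilon)}{|\log\varepsilon|}.
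\end{split}
\end{equation}
\end{theorem}

An example in \cite{LT} shows that the hypothesis cannot simply be dropped. It becomes unnecessary if one counts the errors instead of averaging their sizes. For a $\mu$-pair of length $m$ set
\[ \beta_\varepsilon(X,Y)=\frac1m\sum_{k=0}^{m-1}\mathbb{P}\bigl(d(T^kX,Y_k)\ge\varepsilon\bigr). \]
For $\alpha>0$ let $\tilde R_\mu(\varepsilon,\alpha)$ be the infimum of the rates of the $\mu$-pairs with $\beta_\varepsilon(X,Y)<\alpha$. The \textbf{$L^\infty$-rate distortion function} is $\tilde R_\mu(\varepsilon)=\lim_{\alpha\to0}\tilde R_\mu(\varepsilon,\alpha)$.

\begin{theorem}[Lindenstrauss--Tsukamoto] \label{thm: second}
For every dynamical system, the equalities \eqref{eq: variational principle} hold with $\tilde R_\mu$ in place of $R_\mu$.
\end{theorem}

\subsection{$L^p$-variants and ergodic measures}

For $1\le p<\infty$, define $R_{\mu,p}(\varepsilon)$ in the same way as $R_\mu(\varepsilon)$, with the constraint $\E\bigl(\frac1m\sum_k d(T^kX,Y_k)^p\bigr)<\varepsilon^p$. H\"older's inequality and Lemma \ref{lemma: upper bound} below give $R_\mu(\varepsilon)\le R_{\mu,p}(\varepsilon)\le S(\varepsilon)$. So Theorem \ref{thm: main} has the following consequence, also found in \cite{LT}.

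\begin{corollary} \label{cor: Lp}
Under Condition \ref{condition: tame}, the equalities \eqref{eq: variational principle} hold with $R_{\mu,p}$ in place of $R_\mu$.
\end{corollary}

One more paragraph of argument recovers a later refinement (see Velozo--Velozo \cite{VV}, Gutman--\'Spiewak \cite{GS} and Yang--Chen--Zhou \cite{YCZ1}).

\begin{proposition} \label{prop: ergodic}
Theorems \ref{thm: main} and \ref{thm: second} and Corollary \ref{cor: Lp} remain true when the suprema are restricted to ergodic measures.
\end{proposition}

\subsection{Comments on the proofs and the plan of the paper}

The difficulty is to bound the rate of an arbitrary $\mu$-pair from below, when $\mu$ is a limit of measures carried by separated orbits. The proof in \cite{LT} moves the joint law of $(X,Y)$ from $\mu$ to the approximating measures. It uses partitions with null boundaries, optimal transport, Fano's inequality, and the convexity, concavity, subadditivity and continuity of mutual information. It is carried out once for each theorem, and Theorem \ref{thm: main} also needs a comparison of $d_n$ with an averaged distance.

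Velozo and Velozo \cite{VV} gave a second proof of Theorem \ref{thm: main}, through Katok's entropy and the source coding theorem for ergodic sources. A third route starts from the local variational principle for open covers (Gutman--\'Spiewak \cite{GS}, Shi \cite{Shi}) and compares the resulting entropies with rate distortion functions (see Yang--Chen--Zhou \cite{YCZ2}).

Our proof uses none of these tools. The point is that \emph{only the law $Q$ of $Y$ has to be kept}. This law determines an upper semicontinuous function $F_Q$ on $\X$ whose integral bounds $I(X;Y)$ from below, up to a distortion term. Unlike mutual information, the integral is linear in the measure, so averaging along orbits and passing to the limit take one line each. Apart from standard measure theory, we need only Jensen's inequality and one count of words.

The ingredients have earlier sources. The measure $\mu$ and the summation over residue classes come from Misiurewicz \cite{Misiurewicz}, as they do in \cite{LT}. Lemma \ref{lemma: Gibbs} is the Gibbs, or Donsker--Varadhan \cite{DV}, inequality. Dual bounds of this kind are classical in rate distortion theory \cite{Berger}, and are applied to dimension in \cite{KD,LT2}. Treating a measure on $\X^m$ as a lossy code is the viewpoint of Kontoyiannis and Zhang \cite{KZ}. Lemma \ref{lemma: Kraft} is a Kraft inequality (see \cite{Merhav} for other lossy versions). Its device of recording a cell of a partition only at the times of error underlies the Fano-type estimate and the comparison of distances in \cite{LT}. What we believe to be new is Proposition \ref{prop: measure}, which runs Misiurewicz's argument on $F_Q$, and the deduction of all the principles from it.

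Section \ref{section: mutual information} proves the two facts about mutual information that we use. Theorems \ref{thm: main} and \ref{thm: second} are proved in Sections \ref{section: main} and \ref{section: second}. Section \ref{section: ergodic}, which they do not depend on, proves Proposition \ref{prop: ergodic}.

\section{Mutual information} \label{section: mutual information}

Let $X$ and $Y$ be random variables with laws $\mu$ and $Q$ and joint law $\tau$. For finite measurable partitions $\{A_i\}$ and $\{B_j\}$ of the two target spaces, put $p_{ij}=\tau(A_i\times B_j)$ and $q_{ij}=\mu(A_i)Q(B_j)$. The \textbf{mutual information} $I(X;Y)$ is the supremum, over all such partitions, of
\begin{equation} \label{eq: mutual information}
  \sum_{p_{ij}>0}p_{ij}\log\frac{p_{ij}}{q_{ij}}.
\end{equation}

\begin{lemma} \label{lemma: finite range}
If $Y$ takes at most $N$ values, then $I(X;Y)\le\log N$.
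\end{lemma}

\begin{proof}
Since $p_{ij}\le\mu(A_i)$, the sum \eqref{eq: mutual information} is at most $-\sum_jQ(B_j)\log Q(B_j)$. This is the entropy of a probability vector with at most $N$ nonzero entries.
\end{proof}

\begin{lemma}[Gibbs inequality] \label{lemma: Gibbs}
Let $\ell(x,y)$ be a bounded measurable function, and set $F(x)=-\log\int e^{-\ell(x,y)}\,dQ(y)$. Then
\[ \int F\,d\mu\le I(X;Y)+\E\,\ell(X,Y). \]
\end{lemma}

\begin{proof}
Put $\pi=\mu\otimes Q$. We show that every bounded measurable $f$ satisfies
\begin{equation} \label{eq: DV}
  \int f\,d\tau\le I(X;Y)+\log\int e^f\,d\pi.
\end{equation}
If $f$ equals a constant $f_{ij}$ on each cell $A_i\times B_j$ of a product partition, this follows from Jensen's inequality:
\[ \sum_{p_{ij}>0}p_{ij}\log\frac{q_{ij}e^{f_{ij}}}{p_{ij}}\le\log\sum_{i,j}q_{ij}e^{f_{ij}}. \]
Any bounded measurable $f$ is a limit in $L^1(\tau+\pi)$ of such step functions, which we may truncate to be uniformly bounded. So \eqref{eq: DV} holds in general. Now take $f(x,y)=F(x)-\ell(x,y)$, for which $\int e^f\,d\pi=1$.
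\end{proof}

\section{Proof of Theorem \ref{thm: main}} \label{section: main}

Condition \ref{condition: tame} is not assumed until \S\ref{subsection: completion}.

\subsection{Covering numbers bound the rate from above}

This direction is the easy one, and we argue as in \cite{LT}.

\begin{lemma} \label{lemma: upper bound}
For all $\mu\in\M$ and $\varepsilon>0$, each of $R_\mu(\varepsilon)$, $R_{\mu,p}(\varepsilon)$ and $\tilde R_\mu(\varepsilon)$ is at most $S(\varepsilon)$.
\end{lemma}

\begin{proof}
Partition $\X$ into at most $\#(\X,d_m,\varepsilon)$ Borel sets of $d_m$-diameter less than $\varepsilon$, and mark one point in each. Let $X$ have law $\mu$, let $X'$ be the marked point of the set containing $X$, and put $Y_k=T^kX'$ for $0\le k<m$. Then $d(T^kX,Y_k)<\varepsilon$ always, so all three distortion constraints hold. By Lemma \ref{lemma: finite range} the rate is at most $\frac1m\log\#(\X,d_m,\varepsilon)$. Let $m\to\infty$.
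\end{proof}

\subsection{Separated sets satisfy a Kraft inequality}

Fix $\varepsilon>0$ and put $K=\#(\X,d,\varepsilon)$. For $x,z\in\X$ and $y=(y_0,\dots,y_{n-1})\in\X^n$ define
\[ \ell(x,z)=\begin{cases}\log2&\text{if }d(x,z)<\varepsilon,\\ \log(2K)&\text{if }d(x,z)\ge\varepsilon,\end{cases}
\qquad \ell_n(x,y)=\sum_{k=0}^{n-1}\ell(T^kx,y_k). \]
One may read $\ell_n(x,y)$ as the cost of describing the orbit of $x$ to someone who knows $y$.

For each $n$ choose a maximal set $E_n\subset\X$ whose distinct points are at $d_n$-distance at least $2\varepsilon$. It is finite by compactness. The open $d_n$-balls of radius $2\varepsilon$ around its points cover $\X$, so
\begin{equation} \label{eq: separated}
  |E_n|\ge\#(\X,d_n,5\varepsilon).
\end{equation}

\begin{lemma} \label{lemma: Kraft}
For every $y\in\X^n$ we have $\sum_{x\in E_n}e^{-\ell_n(x,y)}\le1$.
\end{lemma}

\begin{proof}
Partition $\X$ into sets $P_1,\dots,P_K$ of diameter less than $\varepsilon$. Attach to $x\in E_n$ a word $w\in\{0,1,\dots,K\}^n$ as follows. If $d(T^kx,y_k)<\varepsilon$, put $w_k=0$. Otherwise let $w_k$ be the index of the cell containing $T^kx$. Two points with the same word are at $d_n$-distance less than $2\varepsilon$, so they coincide.

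Give the letter $0$ probability $1/2$ and each other letter probability $1/(2K)$. Under the product measure, the word of $x$ has probability $e^{-\ell_n(x,y)}$. The probabilities of distinct words add up to at most $1$.
\end{proof}

\subsection{One invariant measure works for all pairs}

For a Borel probability measure $Q$ on $\X^m$ define
\[ F_Q(x)=-\log\int_{\X^m}e^{-\ell_m(x,y)}\,dQ(y). \]
This function is bounded. It is also \emph{upper semicontinuous}. Indeed, the sets $\{x:d(T^kx,y_k)\ge\varepsilon\}$ are closed, so $e^{-\ell_m(x,y)}$ is lower semicontinuous in $x$, and by Fatou's lemma so is its integral.

\begin{proposition} \label{prop: measure}
There is $\mu\in\M$ such that, for every $m\ge1$ and every Borel probability measure $Q$ on $\X^m$,
\[ \frac1m\int F_Q\,d\mu\ge S(5\varepsilon). \]
\end{proposition}

\begin{proof}
Let $\nu_n$ be the uniform probability measure on $E_n$, and put $\mu_n=\frac1n\sum_{k=0}^{n-1}T^k_*\nu_n$. Some subsequence $\mu_{n_j}$ has a weak$^*$ limit $\mu$. This limit is invariant, because $T_*\mu_n-\mu_n$ has norm at most $2/n$.

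Now fix $m$ and $Q$, and write $C=m\log(2K)$. For $n\ge m$ and $0\le i<m$ let $J_i$ be the set of integers $0\le k<n$ with $k\equiv i\pmod m$.

\begin{claim} \label{claim: residue class}
$\displaystyle\log|E_n|\le C+\sum_{k\in J_i}\int F_Q\circ T^k\,d\nu_n$.
\end{claim}

\begin{proof}
Take independent random blocks $Y^{(k)}\in\X^m$, $k\in J_i$, each with law $Q$. Form a random $Z\in\X^n$ by writing an arbitrary fixed point of $\X^i$, then these blocks in order, and keeping the first $n$ entries. Thus $Y^{(k)}$ begins at position $k$. Since $0\le\ell\le\log(2K)$, every $x\in\X$ satisfies
\[ \ell_n(x,Z)\le C+\sum_{k\in J_i}\ell_m\bigl(T^kx,Y^{(k)}\bigr). \]
We apply Lemma \ref{lemma: Kraft}, independence, and Jensen's inequality, in this order:
\begin{align*}
  1\ge\sum_{x\in E_n}\E\,e^{-\ell_n(x,Z)}
   &\ge e^{-C}\sum_{x\in E_n}\exp\Bigl(-\sum_{k\in J_i}F_Q(T^kx)\Bigr)\\
   &\ge e^{-C}\,|E_n|\exp\Bigl(-\sum_{k\in J_i}\int F_Q\circ T^k\,d\nu_n\Bigr).
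\end{align*}
Taking logarithms proves the claim.
\end{proof}

The sets $J_0,\dots,J_{m-1}$ partition $\{0,\dots,n-1\}$. Summing the claim over $i$ and dividing by $mn$, we get
\[ \frac{\log|E_n|}{n}\le\frac Cn+\frac1m\int F_Q\,d\mu_n. \]
Let $n=n_j\to\infty$. By \eqref{eq: separated}, the lower limit of the left side is at least $S(5\varepsilon)$. Since $F_Q$ is bounded and upper semicontinuous, the portmanteau theorem gives $\limsup_j\int F_Q\,d\mu_{n_j}\le\int F_Q\,d\mu$.
\end{proof}

\begin{corollary} \label{cor: key}
If $\mu$ satisfies the conclusion of Proposition \ref{prop: measure}, then every $\mu$-pair $(X,Y)$, of any length $m$, satisfies
\begin{equation} \label{eq: key}
  \frac{I(X;Y)}{m}\ge S(5\varepsilon)-\log2-\beta_\varepsilon(X,Y)\log\#(\X,d,\varepsilon).
\end{equation}
\end{corollary}

\begin{proof}
Let $Q$ be the law of $Y$. Lemma \ref{lemma: Gibbs} gives
\[ m\,S(5\varepsilon)\le\int F_Q\,d\mu\le I(X;Y)+\E\,\ell_m(X,Y), \]
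and $\E\,\ell_m(X,Y)=m\bigl(\log2+\beta_\varepsilon(X,Y)\log K\bigr)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm: main}} \label{subsection: completion}

By Lemma \ref{lemma: upper bound}, the right sides of \eqref{eq: variational principle} do not exceed the left sides. For the converse, fix $\delta>0$. If a pair satisfies \eqref{eq: distortion} with $\varepsilon^{1+\delta}$ in place of $\varepsilon$, then $\beta_\varepsilon(X,Y)<\varepsilon^\delta$ by Markov's inequality. Hence \eqref{eq: key} gives, for every $\varepsilon>0$,
\[ \sup_{\mu\in\M}R_\mu(\varepsilon^{1+\delta})\ge S(5\varepsilon)-\log2-\varepsilon^\delta\log\#(\X,d,\varepsilon). \]
The last term tends to $0$ as $\varepsilon\to0$, by Condition \ref{condition: tame}. Divide by $|\log\varepsilon|$ and substitute $\eta=\varepsilon^{1+\delta}$ on the left. Since $|\log5\varepsilon|/|\log\varepsilon|\to1$, we obtain
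\[ (1+\delta)\limsup_{\eta\to0}\frac{\sup_{\mu\in\M}R_\mu(\eta)}{|\log\eta|}\ge\umdim(\X,T,d), \]
and likewise for the lower limit and $\lmdim(\X,T,d)$. Letting $\delta\to0$ finishes the proof. \qed

\section{Proof of Theorem \ref{thm: second}} \label{section: second}

For the measure of Proposition \ref{prop: measure}, inequality \eqref{eq: key} gives
\[ \tilde R_\mu(\varepsilon,\alpha)\ge S(5\varepsilon)-\log2-\alpha\log\#(\X,d,\varepsilon). \]
Letting $\alpha\to0$ and using Lemma \ref{lemma: upper bound}, we find
\[ S(5\varepsilon)-\log2\le\sup_{\mu\in\M}\tilde R_\mu(\varepsilon)\le S(\varepsilon). \]
Divide by $|\log\varepsilon|$ and take upper and lower limits. \qed

\begin{remark}
The term $\log2$ can be removed. For $0<t\le1/2$, give the letters in Lemma \ref{lemma: Kraft} the probabilities $1-t$ and $t/K$, and let $\ell$ take the corresponding values $-\log(1-t)$ and $\log(K/t)$. The proof of Proposition \ref{prop: measure} goes through with the same $\mu$ and with $C=m\log(K/t)$. It yields
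\[ \tilde R_\mu(\varepsilon,\alpha)\ge S(5\varepsilon)+\log(1-t)-\alpha\log(K/t). \]
Letting $\alpha\to0$ and then $t\to0$ gives $\tilde R_\mu(\varepsilon)\ge S(5\varepsilon)$. The corresponding bound in \cite{LT} is $S(12\varepsilon)$.
\end{remark}

\section{Proof of Proposition \ref{prop: ergodic}} \label{section: ergodic}

We use Bauer's maximum principle \cite[Theorem 7.69]{AB}: an upper semicontinuous convex function on a nonempty compact convex subset of a locally convex Hausdorff space attains its maximum at an extreme point. Fix $\varepsilon>0$, and for $\mu\in\M$ set
\[ \Phi(\mu)=\inf_{m,\,Q}\frac1m\int F_Q\,d\mu. \]
As an infimum of upper semicontinuous functions of $\mu$, it is upper semicontinuous.

To see that $\Phi$ is convex, let $\mu=t_1\lambda_1+t_2\lambda_2$ be a convex combination of invariant measures, and let $Q_s$ be a probability measure on $\X^{m_s}$ for $s=1,2$. For a common multiple $N$ of $m_1$ and $m_2$, put $Q=\frac12\bigl(Q_1^{\otimes N/m_1}+Q_2^{\otimes N/m_2}\bigr)$. Then
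\[ F_Q\le\log2+\sum_{j=0}^{N/m_s-1}F_{Q_s}\circ T^{jm_s}\qquad(s=1,2). \]
Integrating against $\lambda_s$ and using invariance, we get
\[ \Phi(\mu)\le\frac1N\int F_Q\,d\mu\le\frac{\log2}{N}+\sum_{s=1}^2\frac{t_s}{m_s}\int F_{Q_s}\,d\lambda_s. \]
Letting $N\to\infty$ and taking infima gives $\Phi(\mu)\le t_1\Phi(\lambda_1)+t_2\Phi(\lambda_2)$.

So $\Phi$ attains its maximum at an extreme point of $\M$, that is, at an ergodic measure. By Proposition \ref{prop: measure} this maximum is at least $S(5\varepsilon)$. Hence \eqref{eq: key} holds for an ergodic measure, and the deductions of Theorems \ref{thm: main} and \ref{thm: second} and Corollary \ref{cor: Lp} apply unchanged. \qed

\end{document}
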